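\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hS}{\hat S}
\newcommand{\De}{\mathrm{D}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

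\title{A Short Proof of the Variational Formulas for\\ Block Wishart Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Montanari and Saeed expressed the edges and the logarithmic potential of the limiting spectrum of a block Wishart matrix as optimization problems over $k\times k$ matrices. They did so by determining the image of the matrix Stieltjes transform to the left of the spectrum. We give a short proof of these three results, for every aspect ratio and every compactly supported law of the blocks, which may be indefinite. One bound on the edge follows by completing a square in the fixed-point equation. The other follows by taking the imaginary part of the identity for the logarithmic potential.
\end{abstract}

\section{Introduction}

Let $x_1,\dots,x_n\in\C^p$ be i.i.d., centered and isotropic, and let $T_1,\dots,T_n$ be self-adjoint $k\times k$ matrices independent of them. The associated block Wishart matrix is
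\[
W_k:=\frac1n\sum_{i=1}^n T_i\otimes x_ix_i^*\in\C^{kp\times kp}.
\]
We keep $k$ fixed, let $n/p\to\alpha\in(0,\infty)$, and suppose that the empirical law of the $T_i$ converges to a compactly supported probability measure $\nu$. Such matrices occur as Hessians and as spectral estimators in multi-index models \cite{AMS25,KMP26}, where the $T_i$ generally have eigenvalues of both signs.

We write $\sfM_k$ for the complex $k\times k$ matrices, $\sfH_k$ for the self-adjoint ones, and $\langle A,B\rangle=\Tr(A^*B)$. We set $\re A=(A+A^*)/2$, $\im A=(A-A^*)/(2i)$, $\bbH_+^k=\{A\in\sfM_k:\im A\succ0\}$ and $\bbH_+=\bbH_+^1$. The symbol $\E$ always denotes expectation over $T\sim\nu$.

For $k=1$, the limiting spectrum of $W_k$ was found by Marchenko and Pastur \cite{MP67}. For general $k$, it is described by the \emph{$K$-transform}
\begin{equation}\label{eq:K}
K(S):=\E\big[T(I+ST)^{-1}\big]-\alpha^{-1}S^{-1}.
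\end{equation}

\begin{proposition}[Definition of the limit law]\label{prop:law}
For each $z\in\bbH_+$, exactly one $S(z)\in\bbH_+^k$ satisfies $K(S(z))=zI$. There is a probability measure $\mu=\mu_{\alpha,\nu}$ on $\R$ such that
\[
\frac{\alpha}{k}\Tr S(z)=\int\frac{\mu(\de\zeta)}{\zeta-z},\qquad z\in\bbH_+.
\]
\end{proposition}

\begin{remark}
This is standard; see \cite{AMS25,MoS26}. It is also recovered below, existence in Lemma~\ref{lem:model} and uniqueness in Remark~\ref{rmk:unique}. Under a concentration assumption on the $x_i$, the spectral distribution of $W_k$ converges to $\mu$. The results of this note concern $\mu$ itself and do not use that convergence.
\end{remark}

\section{Two functionals of $\mu$}

The quantities of interest are the left edge and the logarithmic potential,
\[
\zeta_-:=\inf\supp(\mu),\qquad \Phi(u):=\int\log|\zeta-u|\,\mu(\de\zeta),\quad u<\zeta_-.
\]
When $k=1$, Silverstein and Choi \cite{SC95} locate $\zeta_-$ by following $K$ along the positive axis for as long as it is regular and increasing. The matrix analogues of these two conditions define the sets
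\begin{align}
\cD&:=\{S\succ0:\ S^{-1}+T\succ0\ \text{ for all }T\in\supp(\nu)\},\nonumber\\
\cP_-&:=\{S\in\cD:\ \De K(S)\text{ is positive definite}\}.\label{eq:P}
\end{align}
The set $\cD$ is open in $\sfH_k$ because $\supp(\nu)$ is compact. For $S\in\cD$, the derivative
\begin{equation}\label{eq:DK}
\De K(S)[\Delta]=\alpha^{-1}S^{-1}\Delta S^{-1}-\E\big[T(I+ST)^{-1}\Delta\,(I+TS)^{-1}T\big]
\end{equation}
is a self-adjoint operator on $(\sfH_k,\langle\cdot,\cdot\rangle)$. Its action on $\sfM_k$ is the complexification of its action on $\sfH_k$, so positive definiteness means the same on both spaces.

The next two theorems, and Theorem~\ref{thm:image} below, are due to Montanari and Saeed \cite{MoS26}. Our contribution is the proof. All three hold for every $k\ge1$, every $\alpha\in(0,\infty)$ and every compactly supported probability measure $\nu$ on $\sfH_k$.

\begin{theorem}[The left edge]\label{thm:edge}
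We have
\[
\zeta_-=\sup_{S\in\cP_-}\lambda_{\min}(K(S))=\sup_{S\in\cD}\lambda_{\min}(K(S)).
\]
Moreover,
\begin{equation}\label{eq:PB}
\cP_-=\{S\in\cD:\ \De K(S)[B]\succ0\ \text{ for some }B\succ0\}.
\end{equation}
\end{theorem}

The supremum over $\cD$ has the form introduced by Lehner \cite{Leh99} for norms of free operators. Parmaks{\i}z and van Handel \cite{PvH25} derive formulas covering semidefinite blocks by linearizing to Lehner's results, and \cite{MoS26} reports van Handel's observation that their method extends to indefinite blocks. Krzakala, Mergny and Piccolo \cite{KMP26} independently obtain an edge formula for real indefinite blocks. They adapt Lehner's Fock-space argument to a free model with $n$ blocks, and then pass to the limit in $n$. The proof in \cite{MoS26} instead studies the $K$-transform. It approximates $\nu$ by discrete measures, bounds several Neumann series, shows that $\cP_-$ is connected, and concludes by analytic continuation.

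The proof below needs none of these steps. It works directly with the fixed-point equation for $\nu$, and consists of two computations with $k\times k$ matrices.
\begin{itemize}
\item If $S_0\in\cD$ and $K(S_0)\succeq\lambda I$, completing a square shows that $\im\big((z-\lambda)S(z)\big)\succeq0$ on $\bbH_+$. This forces $\supp(\mu)\subseteq[\lambda,\infty)$.
\item If $u<\zeta_-$, the logarithmic potential at $u+i0$ is real. On the other hand, any negative eigenvalue of $S(u)^{-1}+T$ would contribute to its imaginary part. This leads to $S(u)\in\cD$, whether or not $\nu$ has atoms.
\end{itemize}
The second computation also supplies the optimal value in the next theorem.

\begin{theorem}[The logarithmic potential]\label{thm:log}
For $u<\zeta_-$ and $S\in\cD$, let
\[
g(S;u):=-\alpha u\Tr S+\alpha\,\E\log\det(I+TS)-\log\det S-k(1+\log\alpha).
\]
Then $\Phi(u)=\frac1k\inf_{S\in\cP_-}g(S;u)$.
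\end{theorem}

Reflecting $\nu$ under $T\mapsto-T$ gives the corresponding statements to the right of the support.

\section{Proofs of Theorems~\ref{thm:edge} and~\ref{thm:log}}

We first recall the free limit of $W_k$. We then state the theorem on its matrix Stieltjes transform and deduce the two formulas from it.

\paragraph{The free limit.}
Let $\cA$ be a unital $C^*$-algebra with a faithful tracial state $\tau$, and write $\kappa_r$ for the free cumulants. The limit of $W_k$ is a compound free Poisson element, namely a self-adjoint $w\in\sfM_k(\cA)$ whose entries satisfy\footnote{In \cite{MoS26} this limit is denoted by $w_k$ and written in terms of a free Poisson element. We specify it by its cumulants in order to fix the normalization.}
\begin{equation}\label{eq:cumulants}
\kappa_r(w_{i_1j_1},\dots,w_{i_rj_r})=\alpha^{1-r}\,\E[T_{i_1j_1}\cdots T_{i_rj_r}],\qquad r\ge1.
\end{equation}
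We identify $Z\in\sfM_k$ with $Z\otimes1$, and write $a\succ0$ if $a$ is positive and invertible. The matrix Stieltjes transform
\[
\hS(Z):=\alpha^{-1}(\id\otimes\tau)\big[(w-Z)^{-1}\big]
\]
is analytic on the open set where $w-Z$ is invertible. This set contains $\bbH_+^k$, and it contains
\[
\cU_-:=\{U\in\sfH_k:\ w-U\succ0\},
\]
which is convex and open in $\sfH_k$. The following lemma is textbook free probability.

\begin{lemma}[Fixed-point equation]\label{lem:model}
Such a triple $(\cA,\tau,w)$ exists. For all $Z\in\bbH_+^k$,
\begin{equation}\label{eq:FP}
\hS(Z)\in\bbH_+^k\qquad\text{and}\qquad K(\hS(Z))=Z.
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $N\ge\alpha$. Take standard semicirculars $s_1,\dots,s_N$ and $k\times k$ arrays $t^{(1)},\dots,t^{(N)}$, each with commuting entries and law $\frac\alpha N\nu+(1-\frac\alpha N)\delta_0$. Make these $2N$ objects free in a reduced free product, whose trace is faithful \cite[Lecture 7]{NS06}. If a standard semicircular $s$ is free from $\{a_1,\dots,a_r\}$, then $\kappa_r(sa_1s,\dots,sa_rs)=\tau(a_1\cdots a_r)$ \cite{NS96}. Since cumulants add over free summands, $w_{ij}=\alpha^{-1}\sum_{l}s_lt^{(l)}_{ij}s_l$ satisfies \eqref{eq:cumulants}.

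For $Z$ near $iyI$ with $y$ large, $G=(\id\otimes\tau)[(Z-w)^{-1}]=-\alpha\hS(Z)$ satisfies the $R$-transform relation $Z=G^{-1}+\sum_{r\ge1}\kappa_r^{\sfM_k}(wG,\dots,wG,w)$, and the $\sfM_k$-valued cumulants are computed entrywise from the scalar ones \cite[Chapters 9 and 10]{MiS17}. By \eqref{eq:cumulants}, the $r$-th term equals $\E[(-T\hS(Z))^{r-1}T]$. Summing gives $Z=K(\hS(Z))$ for these $Z$.

Finally, any invertible element $a$ satisfies
\begin{equation}\label{eq:iminv}
\im(a^{-1})=-(a^{-1})^*(\im a)\,a^{-1}.
\end{equation}
Hence $\hS$ maps $\bbH_+^k$ into itself. Also $\im(S^{-1}+T)\prec0$ for $S\in\bbH_+^k$, so $K$ is analytic on $\bbH_+^k$. The identity theorem now gives \eqref{eq:FP}.
\end{proof}

For $U\in\sfH_k$, let $\mu_U$ be the distribution of $w-U$ in the faithful state $k^{-1}\Tr\otimes\tau$. Then
\begin{equation}\label{eq:muU}
\frac\alpha k\Tr\hS(U+zI)=\int\frac{\mu_U(\de\zeta)}{\zeta-z},\qquad \supp(\mu_U)=\spec(w-U),
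\end{equation}
the second equality by faithfulness \cite[Lecture 3]{NS06}. By \eqref{eq:FP} we have $\mu=\mu_0$, and so $\zeta_-=\min\spec(w)$. Nothing about $w$ is used from here on except \eqref{eq:FP} and \eqref{eq:muU}. In particular, the choice of realization is immaterial.

\paragraph{The transform on $\cU_-$.}
The next statement is the theorem of \cite{MoS26} on the $K$-transform, together with two facts that come out of our proof of it.

\begin{theorem}\label{thm:image}
The sets in \eqref{eq:P} and \eqref{eq:PB} coincide, and $\hS:\cU_-\to\cP_-$ is an analytic diffeomorphism with inverse $K$. In addition:
\begin{enumerate}
\item[(a)] $w\succeq K(S)$ for every $S\in\cD$;
\item[(b)] $g(\hS(uI);u)=k\,\Phi(u)$ for every $u<\zeta_-$.
\end{enumerate}
\end{theorem}

\paragraph{From the transform to the formulas.}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
By (a), $\zeta_-\ge\lambda_{\min}(K(S))$ for every $S\in\cD$. Conversely, if $u<\zeta_-$, then $uI\in\cU_-$, so $S=\hS(uI)$ lies in $\cP_-\subseteq\cD$ and satisfies $K(S)=uI$. Now let $u\uparrow\zeta_-$. The description \eqref{eq:PB} is part of Theorem~\ref{thm:image}.
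\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
We interpolate along a segment, as in \cite{MoS26}. Given $S\in\cP_-$, put $\Delta=K(S)-uI$ and $S_t=\hS(uI+t\Delta)$ for $t\in[0,1]$. Since $\cU_-$ is convex, this is a path in $\cP_-$ from $\hS(uI)$ to $S$. Along it, $K(S_t)-uI=t\Delta$ and $\De K(S_t)[\dot S_t]=\Delta$. The gradient of $g(\cdot\,;u)$ is $\alpha(K(\cdot)-uI)$, so
\[
\frac{\de}{\de t}g(S_t;u)=\alpha t\,\big\langle\De K(S_t)[\dot S_t],\dot S_t\big\rangle\ge0.
\]
The infimum is therefore attained at $\hS(uI)$, and (b) gives its value.
\end{proof}

\section{Proof of Theorem~\ref{thm:image}}

Suppose that $S\in\sfM_k$ is invertible, and that $Y=S^{-1}$ is such that $Y+T$ is invertible for all $T\in\supp(\nu)$. This is the case on $\cD$ and on $\pm\bbH_+^k$. Define
\[
\eta_S:=(Y+T)^{-1}T,\qquad \cL_S[X]:=\alpha^{-1}X-\E[\eta_S^*X\eta_S].
\]
The map $\cL_S$ commutes with taking adjoints. Since $T(I+ST)^{-1}=Y\eta_S=T-T\eta_S$, we have
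\begin{equation}\label{eq:KY}
K(S)=\E[T-T\eta_S]-\alpha^{-1}Y.
\end{equation}
If $S\in\cD$, then $Y\eta_S=\eta_S^*Y$, and \eqref{eq:DK} becomes
\begin{equation}\label{eq:DKL}
\De K(S)[\Delta]=\cL_S[Y\Delta Y].
\end{equation}

\paragraph{A maximum principle.}
The next two lemmas are instances of Schneider's theory of positive operators \cite{Sch65}. We include the short proofs.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $\cL=a\,\id-\Psi$, where $a>0$ and $\Psi$ is a linear map on $\sfH_k$ that preserves positive semidefiniteness. Suppose that $\cL[B]\succ0$ for some $B\succ0$. Then $X\in\sfH_k$ and $\cL[X]\succeq0$ imply $X\succeq0$.
\end{lemma}

\begin{proof}
Otherwise there is $t>0$ for which $X+tB$ is positive semidefinite and singular. But
\[
a(X+tB)=\cL[X]+t\cL[B]+\Psi[X+tB]\succ0.\qedhere
\]
\end{proof}

\begin{lemma}[The two descriptions of $\cP_-$]\label{lem:two}
For $S\in\cD$, the following are equivalent:
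\begin{enumerate}
\item[(i)] $\De K(S)$ is positive definite;
\item[(ii)] $\De K(S)[B]\succ0$ for some $B\succ0$;
\item[(iii)] $\cL_S[B]\succ0$ for some $B\succ0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\cC[\Delta]=Y\Delta Y$ is a positive definite operator on $\sfH_k$, and it maps the positive definite cone onto itself. By \eqref{eq:DKL}, (ii) and (iii) are equivalent. Also by \eqref{eq:DKL}, $\cL_S$ is similar to the self-adjoint operator $\cC^{-1/2}\De K(S)\,\cC^{-1/2}$. Its eigenvalues are thus real, and (i) says that they are all positive.

Assume (iii), and suppose that $\cL_S[X]=-cX$ with $c\ge0$ and $X\in\sfH_k$. Lemma~\ref{lem:max}, applied to $\cL_S+c\,\id$ and $\pm X$, gives $X=0$. So (i) holds.

Assume (i). Then $B=\int_0^\infty e^{-t\cL_S}[I]\,\de t$ converges and $\cL_S[B]=I$. Writing $\cL_S=\alpha^{-1}\id-\Psi$, we have $e^{-t\cL_S}[I]=e^{-t/\alpha}e^{t\Psi}[I]\succeq e^{-t/\alpha}I$. Hence $B\succ0$, and (iii) holds.
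\end{proof}

\paragraph{Every point of $\cD$ bounds $w$ from below.}
We complete a square, as one does to compare solutions of algebraic Riccati equations \cite{LR95}. The point is that one of the two matrices may be non-self-adjoint.

\begin{lemma}[Comparison identity]\label{lem:square}
Let $S=Y^{-1}$ be as at the start of this section, and let $S_0=Y_0^{-1}\in\cD$. Then
\begin{equation}\label{eq:square}
\cL_S[Y-Y_0]=K(S_0)-K(S)+R,\qquad R:=\E\big[(\eta_S-\eta_{S_0})^*(Y_0+T)(\eta_S-\eta_{S_0})\big]\succeq0.
\end{equation}
\end{lemma}

\begin{proof}
Write $\eta=\eta_S$ and $\eta_0=\eta_{S_0}$. Since $(Y_0+T)\eta_0=\eta_0^*(Y_0+T)=T=(Y+T)\eta$,
\begin{align*}
(\eta-\eta_0)^*(Y_0+T)(\eta-\eta_0)&=\eta^*(Y_0+T)\eta-\eta^*T-T\eta+T\eta_0\\
&=-\eta^*(Y-Y_0)\eta-T\eta+T\eta_0.
\end{align*}
Take expectations, and add $K(S_0)-K(S)=\E[T\eta-T\eta_0]+\alpha^{-1}(Y-Y_0)$, which follows from \eqref{eq:KY}.
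\end{proof}

The imaginary part of \eqref{eq:square} is the relation $\cL_S[-\im Y]=\im K(S)$, familiar from the study of Dyson equations \cite{AEK20,MoS26}. It provides the matrix $B$ required by Lemma~\ref{lem:max}. The real part then yields Krein's criterion \cite{KK74} for a measure to be supported on a half-line.

\begin{lemma}\label{lem:lower}
If $S_0\in\cD$, then $w\succeq K(S_0)$.
\end{lemma}

\begin{proof}
Let $U=K(S_0)$, $z=x+iy\in\bbH_+$ and $S=Y^{-1}=\hS(U+zI)$. By \eqref{eq:iminv}, $B:=-\im Y\succ0$. By \eqref{eq:FP} and \eqref{eq:square}, $\cL_S[Y-Y_0]=R-zI$, that is,
\[
\cL_S[B]=yI,\qquad \cL_S[\re Y-Y_0]=R-xI.
\]
Therefore $\cL_S[y(\re Y-Y_0)+xB]=yR\succeq0$, and Lemma~\ref{lem:max} gives $y\re Y+xB\succeq yY_0\succ0$. Multiplying by $S^*$ on the left and by $S$ on the right, we get $y\re S+x\im S\succ0$. By \eqref{eq:muU}, the trace of this inequality gives
\[
\int\frac{y}{(\zeta-x)^2+y^2}\;\zeta\,\mu_U(\de\zeta)\ge0\qquad\text{for all }x\in\R,\ y>0.
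\]
So the Poisson integral of the finite signed measure $\zeta\,\mu_U(\de\zeta)$ is nonnegative. Letting $y\downarrow0$ shows that this measure is itself nonnegative. Hence $\spec(w-U)=\supp(\mu_U)\subseteq[0,\infty)$.
\end{proof}

\paragraph{The logarithm places $\hS(\cU_-)$ in $\cP_-$.}
We use the principal branch of the logarithm. If $\im A\prec0$, the eigenvalues of $A$ lie in the open lower half-plane, so $\Tr\log A=\sum_j\log\lambda_j(A)$ is analytic in $A$. Identities like the following one are classical \cite{HLN07}. A version on the real axis appears in \cite{MoS26}, and a semicircular version in \cite{Kar26}.

\begin{lemma}[Complex logarithmic potential]\label{lem:logid}
Let $U\in\sfH_k$, $z\in\bbH_+$ and $S=Y^{-1}=\hS(U+zI)$. Then
\begin{equation}\label{eq:logid}
\begin{split}
k\int\log(\zeta-z)\,\mu_U(\de\zeta)={}&\alpha\,\E\Tr\log(Y+T)+(1-\alpha)\Tr\log Y\\
&-\alpha\Tr\big((U+zI)S\big)-k(1+\log\alpha).
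\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let primes denote derivatives in $z$. Since $Y'=-YS'Y$ and $Y(Y+T)^{-1}Y=Y-Y\eta_S$, the derivative of the right-hand side is
\[
\alpha\Tr\big((K(S)-U-zI)S'\big)-\alpha\Tr S=-\alpha\Tr S.
\]
By \eqref{eq:muU}, the left-hand side has the same derivative. For $z=iy$ with $y\to\infty$, we have $Y=-\alpha zI+O(1)$, so both sides equal $k\log(-z)+o(1)$.
\end{proof}

We now count negative eigenvalues through the imaginary part of \eqref{eq:logid}. This is in the spirit of the band mass formula of Alt, Erd\H{o}s and Kr\"uger \cite{AEK20}.

\begin{lemma}\label{lem:upper}
If $U\in\cU_-$, then $\hS(U)\in\cP_-$ and $K(\hS(U))=U$.
\end{lemma}

\begin{proof}
Since $w-U$ is bounded, positive and invertible, we have $Y_U:=\hS(U)^{-1}\succ0$ and
\begin{equation}\label{eq:mono}
\De\hS(U)[I]=\alpha^{-1}(\id\otimes\tau)\big[(w-U)^{-2}\big]\succ0.
\end{equation}
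Take $z=iy$ in \eqref{eq:logid} and let $y\downarrow0$, so that $Y\to Y_U$. As $\supp(\mu_U)$ is a compact subset of $(0,\infty)$, every term except possibly the expectation has a real limit. Consequently
\[
\E\big[-\im\Tr\log(Y+T)\big]\longrightarrow0.
\]
The integrand equals $\sum_j|\arg\lambda_j(Y+T)|\ge0$. Its limit inferior is at least $\pi$ whenever $Y_U+T$ has a negative eigenvalue. By Fatou's lemma, the set of such $T$ is $\nu$-null. This set is open, and therefore
\[
Y_U+T\succeq0\qquad\text{for all }U\in\cU_-,\ T\in\supp(\nu).
\]
For small $\eps>0$ we have $U+\eps I\in\cU_-$, and \eqref{eq:mono} gives $Y_U+T\succ Y_{U+\eps I}+T\succeq0$. Thus $\hS(U)\in\cD$.

In particular $K$ is analytic near $\hS(U)$, and letting $Z=U+iyI\to U$ in \eqref{eq:FP} gives $K(\hS(U))=U$. Differentiating this identity in the direction $I$ gives $\De K(\hS(U))[B]=I$, where $B\succ0$ is the matrix in \eqref{eq:mono}. By Lemma~\ref{lem:two}, $\hS(U)\in\cP_-$.
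\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:image}]
The two descriptions of $\cP_-$ agree by Lemma~\ref{lem:two}, and (a) is Lemma~\ref{lem:lower}. For (b), take $U=uI$ and let $z\to0$ in \eqref{eq:logid}. The limit passes inside the expectation because $\hS(uI)\in\cD$. Then use $\det(Y+T)=\det(I+TS)\det Y$.

The maps $\hS$ and $K$ are analytic on $\cU_-$ and $\cD$ respectively. In view of Lemma~\ref{lem:upper}, it remains to show that every $S\in\cP_-$ satisfies $K(S)\in\cU_-$ and $\hS(K(S))=S$. Choose $B\succ0$ with $\De K(S)[B]\succ0$. For small $\eps>0$ we have $S+\eps B\in\cD$, and Lemma~\ref{lem:lower} gives
\[
w\succeq K(S+\eps B)\succ K(S).
\]
So $K(S)\in\cU_-$. By Lemma~\ref{lem:upper}, $S_0:=\hS(K(S))$ belongs to $\cP_-$ and $K(S_0)=K(S)$. Then \eqref{eq:square} gives $\cL_S[S^{-1}-S_0^{-1}]\succeq0$, and Lemmas~\ref{lem:max} and~\ref{lem:two} give $S^{-1}\succeq S_0^{-1}$. Exchanging the roles of $S$ and $S_0$, we conclude that $S=S_0$.
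\end{proof}

\begin{remark}[Uniqueness in Proposition~\ref{prop:law}]\label{rmk:unique}
The maximum principle also shows that $\mu$ is well defined. Let $S_1,S_2\in\bbH_+^k$ both solve $K(S)=Z\in\bbH_+^k$, and put $Y_j=S_j^{-1}$ and $X=Y_2-Y_1$. By \eqref{eq:KY} and the resolvent identity, $\alpha^{-1}X=\E[\eta_{S_1^*}^*X\eta_{S_2}]$. Set $\eta=\eta_{S_1^*}\oplus\eta_{S_2}$, and consider the map $\cL[M]=\alpha^{-1}M-\E[\eta^*M\eta]$ on $\sfH_{2k}$. It annihilates $\pm\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$. By the imaginary part of \eqref{eq:square}, it sends $(-\im Y_1)\oplus(-\im Y_2)\succ0$ to $\im Z\oplus\im Z\succ0$. Lemma~\ref{lem:max} gives $X=0$.
\end{remark}

\subsection*{Statement of AI use}
This note, including its proofs, was written by an AI system.

\end{document}
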